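\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{ucsc}{Union-closed sets conjecture}

\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\sm}{\setminus}

\title{Short proofs for the graph formulation\\ of the union-closed sets conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruhn, Charbit, Schaudt and Telle proved that Frankl's union-closed sets
conjecture is equivalent to a statement about maximal stable sets in graphs,
and they verified that statement for four classes of bipartite graphs.
We obtain the equivalence from one substitution in the equations that define
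a maximal stable set. We also reprove the four special cases. The hardest of
them, that of subcubic graphs, rested on two long theorems of Vaughan and of
Knill. We settle it by a direct count around a single vertex.
\end{abstract}

\section{Introduction}

A family of sets is \emph{union-closed} if it contains the union of any two of
its members. An element is \emph{abundant} if at least half of the members
contain it. Throughout, all sets, families and graphs are finite.
Frankl~\cite{Frankl} posed the following problem in 1979.

\begin{ucsc}
Every union-closed family with a non-empty member has an abundant element.
\end{ucsc}

The conjecture holds for families with a member of size one or two~\cite{SR89},
and Gilmer~\cite{Gilmer} proved it with a smaller positive constant in place of
one half. To our knowledge it is open in general. The survey~\cite{survey}
describes many partial results and reformulations.

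Our subject is the reformulation by Bruhn, Charbit, Schaudt and
Telle~\cite{BCST}. A set of pairwise non-adjacent vertices is \emph{stable},
and a vertex is \emph{rare} if it lies in at most half of the inclusion-maximal
stable sets. A bipartite graph will always come with a specified bipartition.

\begin{conjecture}\label{graphconj}
Every graph with an edge has an edge whose two ends are rare.
\end{conjecture}

\begin{conjecture}\label{bipconj}
Every bipartite graph with an edge has a rare vertex in each of its two classes.
\end{conjecture}

The main theorem of~\cite{BCST} says that the three conjectures are equivalent.
Its proof uses two lemmas on maximal stable sets and builds one correspondence
for each direction. The two graph conjectures are linked by an argument on odd
cycles and paths. A sketch of the proof appears in~\cite{survey}.

The closest work to our Section~\ref{sec:equiv} is that of Nived~\cite{Nived}.
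It states a single correspondence, between maximal stable sets and unions of
neighbourhoods, and leaves the existence and uniqueness of the required stable
sets as observations. The same correspondence is known in the study of
boolean-width (see~\cite{BHB} and the references there), and it is an instance
of Birkhoff's polarities~\cite{Birkhoff}. It is our Lemma~\ref{dictionary}, and
we claim no novelty for its statement. We prove it by one substitution, so that
maximality, injectivity and surjectivity need no separate checks. We also
dispense with cycles, paths and connectivity. As the earlier proofs are not
long, this saving is a modest one.

The larger saving is in Section~\ref{sec:classes}, which treats the four
classes of~\cite{BCST}. For subcubic graphs, the proof given there invokes
Vaughan's theorem on three $3$-sets with a common element~\cite{Vaughan} and
Knill's theorem on graph-generated families~\cite{Knill}; the latter was
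reproved in~\cite{LMRS}. Our proof uses neither theorem and is self-contained.
It finds a rare vertex within distance two of any prescribed non-isolated
vertex, in the same class.

\section{Equivalence of the three conjectures}\label{sec:equiv}

We write $N(Y)$ for the set of vertices with a neighbour in $Y$. To a bipartite
graph $G$ with classes $U,W$ we assign the family
\[
\F(G)=\{N(Y):Y\subseteq W\}.
\]
It is union-closed, since $N(Y)\cup N(Y')=N(Y\cup Y')$.

\begin{lemma}\label{dictionary}
The map $S\mapsto U\sm S$ is a bijection from the maximal stable sets of $G$
onto $\F(G)$. Hence a vertex of $U$ is rare if and only if it is abundant
in~$\F(G)$.
\end{lemma}

\begin{proof}
A set $S$ is a maximal stable set if and only if it consists of exactly the
vertices without a neighbour in $S$. For $S=(U\sm T)\cup Y$, where
$T\subseteq U$ and $Y\subseteq W$, this condition reads
\[
Y=\{x\in W:N(x)\subseteq T\}\qquad\text{and}\qquad T=N(Y).
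\]
The first equation determines $Y$ from $T$. After substitution, the second says
that $T$ is the union of the sets $N(x)$ it contains, that is, $T\in\F(G)$.
\end{proof}

\begin{theorem}[Bruhn, Charbit, Schaudt and Telle~\cite{BCST}]\label{main}
Conjectures~\ref{graphconj} and~\ref{bipconj} are both equivalent to the
union-closed sets conjecture.
\end{theorem}

\begin{proof}
If a bipartite graph $G$ has an edge, then $\F(G)$ has a non-empty member. By
Lemma~\ref{dictionary}, the union-closed sets conjecture thus yields a rare
vertex in $U$, and by symmetry one in $W$. Conversely, let $\X$ be union-closed
with a non-empty member, and let $G$ be its incidence graph, with
$U=\bigcup\X$ and $W=\X$. Then $G$ has an edge and
$\F(G)=\X\cup\{\emptyset\}$. So Conjecture~\ref{bipconj} yields an element that
is abundant in $\X\cup\{\emptyset\}$, and therefore in~$\X$.

Conjecture~\ref{graphconj} implies Conjecture~\ref{bipconj} because every edge
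meets both classes. For the converse, note that every edge has a rare end, as
no stable set contains both ends. In a counterexample to
Conjecture~\ref{graphconj}, the rare and the non-rare vertices therefore form a
bipartition, and its second class violates Conjecture~\ref{bipconj}.
\end{proof}

\section{The four graph classes}\label{sec:classes}

In this section $G$ is a bipartite graph with classes $U,W$ and at least one
edge, and $\F=\F(G)$. The sets $N(x)$ with $x\in W$ are the \emph{generators}
of~$\F$. Isolated vertices have no influence on $\F$, so we assume that there
are none. Each of the four graph classes is symmetric in $U$ and $W$. To verify
Conjecture~\ref{bipconj} for it, we thus only need an abundant element of~$\F$.

Three of the classes are handled by a lemma from~\cite{BCST}. In terms of $\F$,
its proof is the usual injection for a member of size two~\cite{SR89}.

\begin{lemma}\label{pair}
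Let $x\in W$, and let $y,z\in N(x)$, possibly equal, satisfy
$N(N(x))\subseteq N(y)\cup N(z)$. Then $y$ or $z$ is rare.
\end{lemma}

\begin{proof}
By assumption, every generator that meets $N(x)$ contains $y$ or $z$. The
members of $\F$ that avoid $y$ and $z$ are therefore disjoint from $N(x)$, and
$T\mapsto T\cup N(x)$ maps them injectively to members that contain $y$ and
$z$. Hence the frequencies of $y$ and $z$ add up to at least~$|\F|$.
\end{proof}

A bipartite graph is \emph{chordal bipartite} if all its induced cycles have
length four. A \emph{bipartitioned circular interval graph} is given by points
on a circle, split into two classes, and by a set of arcs; points in different
classes are adjacent if some arc contains both. A graph is
\emph{series-parallel} if it has no $K_4$ minor.

In the next proof, the first case is argued as in~\cite{BCST}, and the second
merges two cases of~\cite{BCST}. The third replaces a list of unavoidable
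configurations by a theorem of Dirac.

\begin{theorem}[\cite{BCST}]\label{three}
Conjecture~\ref{bipconj} holds for chordal bipartite graphs, for bipartitioned
circular interval graphs and for bipartite series-parallel graphs.
\end{theorem}

\begin{proof}
In each case we find $x,y,z$ as in Lemma~\ref{pair}.

\emph{Chordal bipartite graphs.} Each class of such a graph contains a vertex
whose neighbours have neighbourhoods that are totally ordered by
inclusion~\cite{HMP}. Take such an $x\in W$, and let $y=z$ be a neighbour of
$x$ with the largest neighbourhood.

\emph{Bipartitioned circular interval graphs.} We may assume that no arc is the
whole circle. Unroll the circle onto the real line, and fix a lift $\tilde x$
of some $x\in W$. Among the lifts of vertices of $U$ that share a lifted arc
with $\tilde x$, let $\tilde y$ be the smallest and $\tilde z$ the largest. Any
$w\in N(N(x))$ has a lift $\tilde w$ in a lifted arc that meets
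$[\tilde y,\tilde z]$. If $\tilde w\notin[\tilde y,\tilde z]$, that arc
contains $\tilde y$ or $\tilde z$. Otherwise $\tilde w$ lies between $\tilde x$
and one of $\tilde y,\tilde z$, and so shares a lifted arc with that point.
Either way, $w$ is adjacent to $y$ or $z$.

\emph{Series-parallel graphs.} Let $U'\subseteq U$ contain one vertex for each
set of size at least two that is the neighbourhood of a vertex in $U$. Suppose
that every vertex of $W$ has at least three neighbours in $U'$. Suppressing the
vertices of degree two in $G[U'\cup W]$ then gives a simple graph of minimum
degree at least three. Every such graph has a $K_4$ minor~\cite{Dirac}, a
contradiction. So some $x\in W$ has at most two neighbours in $U'$. Choose
$y,z\in N(x)$ so as to include these. Then every neighbour of $x$ has
neighbourhood $\{x\}$, $N(y)$ or $N(z)$.
\end{proof}

The fourth class consists of the \emph{subcubic} bipartite graphs, those of
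maximum degree at most three. We need the degree bound only near one vertex.

\begin{theorem}\label{subcubic}
If a non-isolated vertex $u\in U$ and all its neighbours have degree at most
three, then $N(N(u))$ contains a rare vertex. In particular,
Conjecture~\ref{bipconj} holds for subcubic bipartite graphs.
\end{theorem}

We abbreviate $T\cup\{u\}$ to $T+u$ and $T\sm\{u\}$ to $T-u$. For a $2$-set $e$
and a family $\B$, put
\[
d_e(\B)=\sum_{T\in\B}\bigl(|T\cap e|-1\bigr).
\]
This is the number of members that contain $e$ minus the number of members
disjoint from $e$. If $d_e(\F)\ge0$, then an element of $e$ is abundant in $\F$.

The following lemma is the case of Vaughan's theorem~\cite{Vaughan} in which
the three sets share only one element pairwise. Averaging with weights over
blocks of a family goes back to Poonen~\cite{Poonen}. We have not seen the
particular count below in the literature.

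\begin{lemma}\label{sunflower}
Let $e_1,e_2,e_3$ be pairwise disjoint $2$-sets that avoid $u$. If a
union-closed family $\F$ contains $e_1+u$, $e_2+u$ and $e_3+u$, then one of
these seven elements is abundant.
\end{lemma}

\begin{proof}
Put
\[
\D=\{T\in\F:u\in T,\ T-u\notin\F\},\qquad
\Q=\{T\in\F:u\notin T,\ T+u\notin\F\}.
\]
The other members come in pairs $T,T+u$, so $u$ is abundant if $|\D|\ge|\Q|$.
It therefore suffices to show that
\begin{equation}\label{goal}
d_{e_1}(\F)+d_{e_2}(\F)+d_{e_3}(\F)+|\D|\ \ge\ |\Q|.
\end{equation}

For each $i$, partition $\F$ into \emph{$i$-blocks} according to the set
$M=T\cup(e_i+u)$. This set belongs to the block, and we call it the \emph{top}.
A block is \emph{special} if its top lies in $\D$ and one of its members avoids
$u$. For $i\ne j$, a special $i$-block and a special $j$-block cannot have the
same top $M$, since the union of their members avoiding $u$ would be $M-u$. So
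there are at most $|\D|$ special blocks in total.

Give an $i$-block $\B$ the weight $d_{e_i}(\B)$, increased by one if $\B$ is
special. The total weight is at most the left side of~\eqref{goal}. Each of the
three partitions covers $\Q$, so it is enough to show that $\B$ has weight at
least $|\B\cap\Q|/3$.

Let $M$ be the top of $\B$. It contributes $1$ to the weight, and only
$M\sm e_i$ and $(M\sm e_i)-u$ can contribute $-1$. If all members of $\B$
contain $u$, the weight is thus non-negative and $\B\cap\Q=\emptyset$.
Otherwise $M-u\in\B$ or $\B$ is special. This contributes a second $1$, and the
weight is again non-negative. If moreover $\B$ contains some $T\in\Q$, then
$M\sm e_i\notin\F$, because $T\cup(M\sm e_i)=T+u$. In that case the weight is
at least $1$. Finally $|\B\cap\Q|\le3$, as at most four members of $\B$ avoid
$u$ and $M-u\notin\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{subcubic}]
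Lemma~\ref{pair} applies to any neighbour of $u$ of degree at most two, so let
all of them have degree three. The pairs $N(x)-u$ with $x\in N(u)$ form a
simple graph $L$ with at most three edges. If $L$ is connected, one of its
edges $\{y,z\}=N(x)-u$ meets all the others, and Lemma~\ref{pair} applies to
$x,y,z$. If $L$ consists of three disjoint edges, Lemma~\ref{sunflower}
applies. There remain the cases
\[
E(L)=\{ab,yz\}\qquad\text{and}\qquad E(L)=\{ab,ac,yz\},
\]
where different letters denote different vertices. In both we show that
$\sum_{e\in E(L)}d_e(\F)\ge0$, which makes a vertex of $L$ abundant.

Split $\F$ into $\cP=\{T\in\F:u\notin T,\ T+u\in\F\}$ and $\R=\F\sm\cP$. For an
edge $e$ of $L$, the map $\varphi_e\colon T\mapsto T\cup(e+u)$ sends the
members of $\R$ disjoint from $e$ to members of $\R$ that contain $e$. It is
injective: two such sets with the same image would differ only in $u$, and the
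smaller would lie in $\cP$. Thus $d_e(\R)$ counts the members of $\R$ that
contain $e$ and are missed by $\varphi_e$. In particular, $d_e(\R)\ge0$.

A set $T\in\cP$ contributes $\delta(T)=\sum_{e\in E(L)}(|T\cap e|-1)$ to our
sum. It contains an edge of $L$, because $T+u$ is a union of generators. In the
first case this gives $\delta(T)\ge0$, and we are done. In the second case it
gives $\delta(T)\ge0$ unless $T\cap V(L)=\{y,z\}$, when $\delta(T)=-1$. We
offset each such $T$ by a contribution of $+1$.

If $T+b$ and $T+c$ both lie in $\F$, then so does $T\cup\{b,c\}$. This set
contains $yz$, hence lies in $\cP$, and it has $\delta=1$. Otherwise we may
assume by symmetry that $T+b\notin\F$. Then also $T\cup\{b,u\}\notin\F$.
Indeed, a generator that contains $b$ and lies within this set is not
$\{u,a,b\}$, so it avoids $u$, and its union with $T$ would be $T+b$.
Consequently $\varphi_{ac}$ misses the set $T\cup\{a,b,c,u\}\in\R$, which thus
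contributes $1$ to $d_{ac}(\R)$.

In either event, deleting $a,b,c,u$ from the offsetting set gives back $T$. So
no contribution is used twice, and the sum is non-negative.
\end{proof}

\section{Discussion}

Theorems~\ref{main} and~\ref{subcubic} rely on no outside result. We have not,
however, reproved the theorems of Vaughan and Knill in full. The last step of
our argument uses that we know \emph{all} generators containing $u$, whereas
Vaughan allows arbitrary further sets. Of Knill's theorem, the subcubic case
needs only the instance for cubic graphs. Here that instance comes down to
Lemma~\ref{pair} and the case $E(L)=\{ab,yz\}$.

The arXiv version of~\cite{survey} proposes a different shortcut to Knill's
theorem, namely that the edge sets of the induced subgraphs of a graph form a
lower semimodular lattice. This fails for the cycle $12345$. There
$\{12,23,34\}$ is covered by its join with $\{45,51\}$, but their meet
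$\emptyset$ is not covered by $\{45,51\}$.

The journal version of~\cite{BCST} also derives the union-closed sets
conjecture for all families generated by sets of size at most three. For that
statement Theorem~\ref{subcubic} can replace Knill's theorem, but Vaughan's is
still needed when the three sets overlap in more than their common element. Is
there a count as short as that of Lemma~\ref{sunflower} which covers these
cases too?

\end{document}
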